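\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\stHom}{$*$-ho\-mo\-mor\-phism}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}
\newtheorem{pgr}[lma]{}
\newtheorem{pbmIntro}[thmIntro]{Problem}

\title{Lie ideals in C*-algebras without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05. Secondary 16E40, 16W10, 17B60, 47B47.}
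\keywords{Lie ideals, $C^*$-algebras, commutators, Jiang--Su algebra, Hochschild cocycles}

\begin{document}

\begin{abstract}
We prove that a Lie ideal in a \ca{} is commutator equivalent to a two-sided ideal if the algebra is $\calZ$-stable, if the algebra is unital and has no tracial states, or if the Lie ideal is closed.
In a unital \ca{} without characters, each Lie ideal is related to exactly one two-sided ideal, which answers a question of Thiel.

In contrast, we construct a unital AF-algebra without characters that has a Lie ideal embraced by no two-sided ideal.
Thus a problem of Bre\v{s}ar, Kissin, and Shulman and a question of Robert both have negative answers.
\end{abstract}

\maketitle

\section{Introduction}

A linear subspace $L$ of a \ca{} $A$ is a \emph{Lie ideal} if $[A,L]\subseteq L$.
When $A$ is simple and unital, Herstein's theorem \cite{Her55} says that such a subspace is central or contains $[A,A]$.
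For general $A$, one would like to attach to $L$ a two-sided ideal that determines it up to a small ambiguity.
Bre\v{s}ar, Kissin, and Shulman \cite{BKS08} made this precise in three ways.
Write $T(K):=\{a\in A:[A,a]\subseteq K\}$ for a subspace $K\subseteq A$, and let $I$ be a two-sided ideal.
Then $L$ is
\begin{itemize}
\item \emph{commutator equivalent to} $I$ if $[A,L]=[A,I]$;
\item \emph{embraced by} $I$ if $[A,I]\subseteq L\subseteq T([A,I])$;
\item \emph{related to} $I$ if $[A,I]\subseteq L\subseteq T(I)$.
\end{itemize}
Each condition implies the next one.
No closures are taken in these definitions.

\begin{pbmIntro}[{Bre\v{s}ar, Kissin, and Shulman \cite[p.~74]{BKS08}}]
\label{pbm:Embraced}
Can each Lie ideal in a \ca{} be embraced by a two-sided ideal?
\end{pbmIntro}

\begin{pbmIntro}[{Robert \cite[Question~1.12]{Rob16}}]
\label{pbm:Equivalent}
Does each Lie ideal in a \ca{} admit a commutator equivalent two-sided ideal?
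\end{pbmIntro}

The answers are positive for von Neumann algebras, and commutator equivalence always holds after passing to closures; see Theorems~5.19 and~5.27 in \cite{BKS08}.
Marcoux \cite{Mar95} proved that Lie ideals in $M_n(B)$, with $B$ unital and $n\geq2$, are related to two-sided ideals.
Lie ideals $L$ for which $[A,L]$ generates $A$ as an ideal are described in \cite{GT24}, and semiprime Lie ideals in \cite{GKT25}.

The work closest to ours is that of Thiel \cite{Thi26}.
His main theorem solves Problem~\ref{pbm:Equivalent} for unital, properly infinite \ca{s}.
Such algebras have no tracial states, and he predicted in \cite[Remark~5.5]{Thi26} that this weaker assumption suffices.
We confirm the prediction.
We also cover all \ca{s} that are \emph{$\calZ$-stable}, meaning that they tensorially absorb the Jiang--Su algebra $\calZ$, with no restriction on their traces.
Throughout, $I_L$ denotes the two-sided ideal generated by $[A,L]$.

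\begin{thmIntro}[{\ref{prp:NoChar}, \ref{prp:Traceless}, \ref{prp:ZStable}, \ref{prp:Closed}}]
\label{thm:Main}
Let $L$ be a Lie ideal in a \ca{} $A$.
Assume one of the following:
\begin{enumerate}
\item $A$ is unital and has no tracial states or, more generally, $A=Z(A)+[A,A]$;
\item $A$ is $\calZ$-stable;
\item $L$ is closed.
\end{enumerate}
Then $L$ is commutator equivalent to $I_L$.
If $A$ is unital and has no characters, then $L$ is related to no other two-sided ideal.
\end{thmIntro}

The first step in Thiel's proof is to show that Lie ideals are related to unique two-sided ideals whenever there is a unital \stHom{} $M_2(\CC)\oplus M_3(\CC)\to A$.
He asked in \cite[Question~2.12]{Thi26} whether it is enough that $A$ has no characters.
This turns out to be the exact condition.

\begin{thmIntro}[{\ref{prp:Related}, \ref{prp:NoChar}}]
\label{thm:NoChar}
A unital \ca{} $A$ has no characters if and only if each Lie ideal $L\subseteq A$ is related to exactly one two-sided ideal.
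That ideal is then $I_L$, and $[A,I_L]=[A,[A,L]]$.
\end{thmIntro}

One cannot replace `related to' by `embraced by' in Theorem~\ref{thm:NoChar}, or even in Marcoux's theorem.

\begin{thmIntro}[{\ref{prp:Counterexample}}]
\label{thm:Counter}
There is a unital, separable, subhomogeneous AF-algebra $D$ such that, for every $n\geq2$, some Lie ideal in $M_n(D)$ is embraced by no two-sided ideal.
Hence Problems~\ref{pbm:Embraced} and~\ref{pbm:Equivalent} have negative answers.
\end{thmIntro}

The arguments in \cite{Mar95,Thi26} use matrix units.
In their place we use an identity that holds in every associative algebra (Lemma~\ref{prp:Exchange}).
It yields Theorem~\ref{thm:NoChar} and case~(1) of Theorem~\ref{thm:Main}.
The remaining obstruction to commutator equivalence is a possibly discontinuous Hochschild cocycle.
For $\calZ$-stable algebras we remove the obstruction by an Eilenberg swindle, and for closed Lie ideals by a division argument in $C(X)\widehat{\otimes}C(X)$.
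In Theorem~\ref{thm:Counter} we realize it by a derivation of a field.

\subsection*{Conventions}

Two-sided ideals and Lie ideals are linear subspaces and need not be closed.
For subspaces $M$ and $N$, the symbols $MN$ and $[M,N]$ stand for linear spans.
The center of $A$ is $Z(A)$, the minimal unitization is $\widetilde A$, and the multiplier algebra is $M(A)$.
We let $\NN=\{0,1,2,\ldots\}$.
We often use that each element of a \ca{} is a product of two elements, as well as the identity
\begin{equation}
\label{eq:Cyclic}
[ab,y]=[a,by]+[b,ya].
\end{equation}

\section{Lie ideals in C*-algebras generated by commutators}
\label{sec:Related}

In this section, we show that $[A,I_L]=[A,[A,L]]$ for all Lie ideals $L$ once the commutators generate $A$ as an ideal; see Theorem~\ref{prp:Related}.
We then treat algebras without tracial states; see Theorem~\ref{prp:Traceless}.

\medskip

The statements in \ref{prp:Related} and \ref{prp:NoChar} are modeled on those in Sections~2 and~3 of \cite{Thi26}.
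The proofs rest on an alternating trilinear map.
Similar alternating expressions appear in work of Feigin and Shoikhet \cite{FS07} on the lower central series of free algebras.

\begin{pgr}
\label{pgr:Setup}
Let $A$ be an associative complex algebra, let $L\subseteq A$ be a Lie ideal, and put $K:=[A,[A,L]]$.
Then $K\subseteq[A,L]\subseteq L$ are Lie ideals, and
\[
I_L=[A,L]+A[A,L].
\]
For $a\in A$, let $\delta_a$ be the linear map on $A/K$ induced by $[a,\cdot\,]$.
For $x\in L$, define
\[
\Phi_x\colon A\times A\times A\to A/K,\qquad
\Phi_x(a,b,c):=\big[a,b[c,x]\big]+K.
\]
An element $a\in A$ satisfies $[a,I_L]\subseteq K$ precisely when $\Phi_x(a,\cdot,\cdot)=0$ for all $x\in L$.
\end{pgr}

\begin{lma}
\label{prp:Alternating}
In the setting of \ref{pgr:Setup}, each map $\Phi_x$ is alternating.
\end{lma}
\begin{proof}
Let $a,b,c\in A$, and put $w:=[c,x]\in[A,L]$.
By \eqref{eq:Cyclic},
\[
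[a,bw]+[b,aw]=[ab,w]+[b,[a,w]]\in K.
\]
Hence $\Phi_x$ is skew in the first two variables.
Next,
\[
b[c,x]+c[b,x]=[bc,x]+[c,[b,x]]\in[A,L].
\]
Applying $[a,\cdot\,]$ shows that $\Phi_x$ is skew in the last two variables.
\end{proof}

\begin{lma}
\label{prp:Exchange}
In the setting of \ref{pgr:Setup}, for $x\in L$ and $a,b,c,d\in A$ we have
\begin{equation}
\label{eq:Exchange}
\Phi_x([a,b],c,d)=-\Phi_x([c,d],a,b).
\end{equation}
\end{lma}
\begin{proof}
Apply $[c,\cdot\,]$ to the equality $[a,b[d,x]]=[a,b][d,x]+b[a,[d,x]]$.
This gives
\[
\delta_c\Phi_x(a,b,d)=\Phi_x(c,[a,b],d)+\Phi_{[d,x]}(c,b,a).
\]
By Lemma~\ref{prp:Alternating}, we may rewrite this as
\[
-\Phi_x([a,b],c,d)=\delta_c\Phi_x(d,a,b)+\Phi_{[d,x]}(a,b,c).
\]
Subtracting the same equality with $c$ and $d$ interchanged, we obtain
\begin{align*}
-2\Phi_x([a,b],c,d)
&=\big(\delta_c\Phi_x(d,a,b)-\delta_d\Phi_x(c,a,b)\big)\\
&\quad+\big(\Phi_{[d,x]}(a,b,c)-\Phi_{[c,x]}(a,b,d)\big).
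\end{align*}
We now use $[c,[d,y]]-[d,[c,y]]=[[c,d],y]$ twice.
With $y=a[b,x]$, it shows that the first bracket equals $\Phi_x([c,d],a,b)$.
With $y=x$, it shows that the second bracket equals $\Phi_x(a,b,[c,d])=\Phi_x([c,d],a,b)$.
Dividing by $-2$ gives the claim.
\end{proof}

\begin{prp}
\label{prp:Algebraic}
Let $L$ be a Lie ideal in an associative complex algebra $A$, and let $S$ be the subalgebra generated by $Z(A)$ and $[[A,A],[A,A]]$.
Then
\[
[S,I_L]\subseteq[A,[A,L]].
\]
\end{prp}
\begin{proof}
Fix $x\in L$ and write $\Phi:=\Phi_x$.

\emph{We show that $\Phi(u,v,w)=0$ for all $u,v,w\in[A,A]$.}
For fixed $u\in[A,A]$, equation \eqref{eq:Exchange} shows that $\Phi(u,y,z)$ is a linear function of $[y,z]$.
Since $[v,[s,t]]=[[v,s],t]-[[v,t],s]$, it follows that
\begin{equation}
\label{eq:Sym}
\Phi(u,v,[s,t])=\Phi(u,[v,s],t)-\Phi(u,[v,t],s)
\end{equation}
for all $v,s,t\in A$.
Lemma~\ref{prp:Alternating} and \eqref{eq:Exchange} also give
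\[
\Phi(u,[v,s],t)=-\Phi([v,s],u,t)=\Phi([u,t],v,s)=-\Phi(v,[u,t],s),
\]
and in the same way $\Phi(u,[v,t],s)=-\Phi(v,[u,s],t)$.
So the right side of \eqref{eq:Sym} is symmetric in $u$ and $v$, whereas the left side is skew.
If both $u$ and $v$ lie in $[A,A]$, this forces $\Phi(u,v,[s,t])=0$.

\medskip

For $v,w\in[A,A]$ and arbitrary $b,c\in A$, we now get
\[
\Phi([v,w],b,c)=-\Phi([b,c],v,w)=0.
\]
Thus the subspace $\{a\in A:[a,I_L]\subseteq K\}$ contains $[[A,A],[A,A]]$.
It obviously contains $Z(A)$, and it is a subalgebra by \eqref{eq:Cyclic}.
\end{proof}

\begin{thm}
\label{prp:Related}
Let $A$ be a \ca{} that is generated by $[A,A]$ as a (not necessarily closed) two-sided ideal, and let $L\subseteq A$ be a Lie ideal.
\begin{enumerate}
\item We have $[A,I_L]=[A,[A,L]]$, and $L$ is related to $I_L$.
\item If $L$ is related to a two-sided ideal $J$, then $AJ+JA\subseteq I_L\subseteq J$ and $[A,J]=[A,I_L]$.
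In particular, $J=I_L$ if $A$ is unital.
\item $L$ is embraced by some two-sided ideal if and only if it is commutator equivalent to $I_L$, if and only if $[A,L]=[A,[A,L]]$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $M:=[A,A]$.
Gardella and Thiel \cite[Corollary~3.4]{GT24} proved that $M=[M,M]$ under our hypothesis.
From $a[u,v]=[au,v]-[a,v]u$ we therefore get $AM\subseteq M+M^2$.
Hence
\[
A=M+AM=M+M^2.
\]

(1)
By the above, $[[A,A],[A,A]]$ generates $A$ as an algebra.
So Proposition~\ref{prp:Algebraic} gives $[A,I_L]\subseteq[A,[A,L]]\subseteq L$.
The inclusions $[A,[A,L]]\subseteq[A,I_L]$ and $L\subseteq T(I_L)$ hold because $[A,L]\subseteq I_L$.

(2)
From $[A,L]\subseteq J$ we get $I_L\subseteq J$.
From $[A,J]\subseteq L$ and the Jacobi identity we get $[M,J]\subseteq[A,[A,J]]\subseteq I_L$.
Since $A=M+M^2$, the Leibniz rule gives $[A,J]\subseteq I_L$.
For $a,b\in A$ and $y\in J$, it follows that
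\[
[a,b]y=[a,by]-b[a,y]\in I_L.
\]
Thus $MJ\subseteq I_L$, whence $AJ\subseteq I_L$ and $JA\subseteq AJ+[A,J]\subseteq I_L$.
Finally, \eqref{eq:Cyclic} shows that $[A,J]=[A^2,J]\subseteq[A,AJ+JA]\subseteq[A,I_L]$.

(3)
If $J$ embraces $L$, then $[A,L]\subseteq[A,J]=[A,[A,L]]$ by (1) and~(2), so $[A,L]=[A,[A,L]]$.
By (1), this equality means that $L$ is commutator equivalent to $I_L$, and then $I_L$ embraces $L$.
\end{proof}

\begin{cor}
\label{prp:NoChar}
A unital \ca{} $A$ has no characters if and only if each of its Lie ideals is related to exactly one two-sided ideal.
In this case, $J\mapsto[A,J]$ is a bijection from the two-sided ideals of $A$ onto the Lie ideals $L$ with $L=[A,L]$.
\end{cor}
\begin{proof}
If $\chi$ is a character, then the Lie ideal $A$ is related to both $A$ and $\ker(\chi)$.
Suppose that $A$ has no characters.
Then no maximal ideal contains $[A,A]$, so Theorem~\ref{prp:Related} applies and gives the first statement.

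A two-sided ideal $J$ is related to itself.
Hence $J=I_J=A[A,J]A$ and $[A,J]=[A,[A,J]]$, so the map is well defined and injective.
If $L=[A,L]$, then $L=[A,[A,L]]=[A,I_L]$.
\end{proof}

\begin{thm}
\label{prp:Traceless}
Let $A$ be a \ca{} with $A=Z(A)+[A,A]$.
Then every Lie ideal $L\subseteq A$ is commutator equivalent to $I_L$.
This applies to all unital \ca{s} without tracial states.
\end{thm}
\begin{proof}
The hypothesis implies that $[A,A]=[[A,A],[A,A]]$, so $S=A$ in Proposition~\ref{prp:Algebraic}.
Together with the Jacobi identity, we obtain
\[
[A,L]=[[A,A],L]\subseteq[A,[A,L]]\subseteq[A,I_L]\subseteq[A,[A,L]]\subseteq[A,L].
\]
A unital \ca{} without tracial states satisfies $A=[A,A]$ by \cite[Theorem~1]{Pop02}.
\end{proof}

\begin{rmk}
Theorem~\ref{prp:Traceless} also covers stable \ca{s}, since these satisfy $A=[A,A]$ by \cite{Fac82}.
By \cite[Proposition~5.2]{Thi26}, it covers unital, pure \ca{s} that have the Dixmier property and whose quasitraces are traces.
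Thus both predictions in \cite[Remark~5.5]{Thi26} are correct.
\end{rmk}

Our methods leave the following open.

\begin{qst}
Is every Lie ideal $L$ in an arbitrary \ca{} related to $I_L$?
\end{qst}

\section{Lie ideals in \texorpdfstring{$\calZ$}{Z}-stable C*-algebras}
\label{sec:ZStable}

In this section, we solve Problem~\ref{pbm:Equivalent} for $\calZ$-stable \ca{s}; see Theorem~\ref{prp:ZStable}.
We do not assume unitality, separability or exactness.
Theorem~\ref{prp:Traceless} is not sufficient here, since $A\neq Z(A)+[A,A]$ as soon as two distinct tracial states agree on the center.

We first prove a vanishing result for cocycles on $C\otimes M_{2^\infty}$ with $C$ commutative.
We then show that, modulo commutators, each positive element of a $\calZ$-stable \ca{} comes from an element to which this result applies.

\begin{pgr}
\label{pgr:Cocycle}
A \emph{cocycle} on a \ca{} $B$ is a bilinear map $\omega$ from $B\times B$ to a complex vector space such that
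\begin{equation}
\label{eq:Cocycle}
\omega(c,ab)=\omega(ca,b)+\omega(bc,a)\qquad(a,b,c\in B).
\end{equation}
These are the algebraic Hochschild $1$-cocycles, and no continuity is required.
It helps to read $\omega(c,a)$ as the differential form $c\,da$.
Cocycles pull back along homomorphisms.

Let $Q:=M_{2^\infty}$ be the CAR algebra.
Fix pairwise orthogonal projections $q_k\in Q$ of trace $2^{-k-1}$, for $k\in\NN$, and partial isometries $v_{k,1},v_{k,2}\in Q$ with
\begin{equation}
\label{eq:Halving}
v_{k,1}^*v_{k,1}+v_{k,2}^*v_{k,2}=q_k,\qquad
v_{k,1}v_{k,1}^*=v_{k,2}v_{k,2}^*=q_{k+1}.
\end{equation}
\end{pgr}

\begin{lma}
\label{prp:Shift}
Let $C$ be a commutative \ca, and let $\omega$ be a cocycle on $C\otimes Q$.
Put $E:=c_0(\NN,C)$, let $\sigma\colon E\to E$ be the shift $(c_0,c_1,\ldots)\mapsto(0,c_0,c_1,\ldots)$, and define
\[
\Omega(c,a):=\omega\Big(\sum_k c_k\otimes q_k,\ \sum_k a_k\otimes q_k\Big)\qquad(c,a\in E).
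\]
Then $\Omega$ is a cocycle on $E$, and $\Omega(\sigma c,\sigma a)=\frac12\Omega(c,a)$.
Moreover, $\Omega(c,a)=0$ if $c$ and $a$ have disjoint supports in $\NN$.
\end{lma}
\begin{proof}
Let $v=(v_k)_k$ be a sequence of partial isometries in $Q$ with pairwise orthogonal source projections and pairwise orthogonal range projections.
For $c\in E$, the series $cv:=\sum_kc_k\otimes v_k$ converges in norm.
If $p$ is a sequence of pairwise orthogonal projections, then $c\mapsto cp$ is a \stHom, so $\omega_p(c,a):=\omega(cp,ap)$ is a cocycle on $E$.
In particular, $\Omega=\omega_q$ is a cocycle.

Given $v$ as above, put $p_k:=v_k^*v_k$ and $p_k':=v_kv_k^*$.
For $a,b,c\in E$, we have
\begin{align*}
\omega_p(c,ab)&=\omega\big(cp,(av^*)(bv)\big)=\omega(cav^*,bv)+\omega(bcv,av^*),\\
\omega_{p'}(c,ab)&=\omega\big(cp',(bv)(av^*)\big)=\omega(cbv,av^*)+\omega(acv^*,bv).
\end{align*}
As $E$ is commutative and $E=E^2$, this shows that $\omega_p=\omega_{p'}$.

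By \eqref{eq:Cocycle}, a cocycle vanishes on $B_1\times B_2$ if $B_1$ and $B_2$ are orthogonal sub-\ca{s}; to see this, factor the second argument inside $B_2$.
This proves the last statement.
It also shows that $\omega_q=\omega_{p^{(1)}}+\omega_{p^{(2)}}$, where $p^{(i)}_k:=v_{k,i}^*v_{k,i}$.
By \eqref{eq:Halving} and the previous paragraph, both summands equal $\omega_{q'}$, where $q_k':=q_{k+1}$.
Finally, $\omega_{q'}(c,a)=\Omega(\sigma c,\sigma a)$.
\end{proof}

The next proof is an Eilenberg swindle.
Raising a unitary to the $16$th power multiplies its logarithmic differential by $16$.
This compensates for the decay that keeps our sequences inside $c_0$.

\begin{prp}
\label{prp:Swindle}
Let $C$ be a commutative \ca, and let $\omega$ be a cocycle on $C\otimes Q$.
Then $\omega(c\otimes q_0,a\otimes q_0)=0$ for all $c,a\in C$.
\end{prp}
\begin{proof}
We keep the notation of Lemma~\ref{prp:Shift}, and we regard $E$ as an ideal in $F:=\ell^\infty(\NN,\widetilde C)$.
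Fix $g,h\in C$, put $e:=(2^{-k}h)_k\in E$, and define
\[
\Lambda(c,m):=\Omega(ce,em)-\Omega(cem,e)\qquad(c\in E,\ m\in F).
\]
For $m,n\in F$, expand $\Omega(c,e^2mn)$ using the two factorizations $e\cdot emn=em\cdot en$.
This gives
\[
\Omega(ce,emn)+\Omega(cemn,e)=\Omega(cem,en)+\Omega(cen,em).
\]
Subtracting $2\Omega(cemn,e)$, we get $\Lambda(c,mn)=\Lambda(cm,n)+\Lambda(cn,m)$.
Consequently,
\begin{equation}
\label{eq:Power}
\Lambda(c,m^{16})=16\,\Lambda(cm^{15},m).
\end{equation}

For $m\in F$, write $m^+:=(m_{k+1})_k$.
We have $(\sigma c)e=\frac12\sigma(ce)$ and $(\sigma c)em=\frac12\sigma(cem^+)$.
Away from the coordinate $0$, we also have $em=\frac12\sigma(em^+)$ and $e=\frac12\sigma e$.
Lemma~\ref{prp:Shift} therefore gives
\begin{equation}
\label{eq:ShiftLambda}
\Lambda(\sigma c,m)=\tfrac18\Lambda(c,m^+).
\end{equation}

Now let $w\in\widetilde C$ be a unitary, and set
\[
u:=\big(w^{16^k}\big)_k\in F,\qquad
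c:=\big(2^{-k}g\,w^{1-16^k}\big)_k\in E,\qquad
g^0:=(g,0,0,\ldots)\in E.
\]
Then $u^+=u^{16}$ and $c=g^0+\frac12\sigma(cu^{-15})$.
By \eqref{eq:ShiftLambda} and \eqref{eq:Power},
\[
\Lambda(c,u)
=\Lambda(g^0,u)+\tfrac1{16}\Lambda(cu^{-15},u^{16})
=\Lambda(g^0,u)+\Lambda(c,u).
\]
Hence $\Lambda(g^0,u)=0$.
Consider the cocycle $\omega_0(y,z):=\omega(y\otimes q_0,z\otimes q_0)$ on $C$.
In view of the last statement of Lemma~\ref{prp:Shift}, we have shown that
\[
\omega_0(gh,hw)-\omega_0(ghw,h)=0.
\]
This expression is linear in $w$, and the unitaries span $\widetilde C$.
So we may replace $w$ by any $a\in C$, and then \eqref{eq:Cocycle} turns the equation into $\omega_0(gh^2,a)=0$.
Since the elements $gh^2$ span $C$, we conclude that $\omega_0=0$.
\end{proof}

\begin{pgr}
\label{pgr:JiangSu}
We need the following facts about $\calZ$.
It is unital, simple and nuclear, it has a unique tracial state $\tau$, and $\calZ\cong\calZ^{\otimes\infty}$; see \cite{JS99}.
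Further, $\ker(\tau)=[\calZ,\calZ]$; see \cite{Ng12} or \cite[Theorem~1.1]{NR16}.
By \cite[Proposition~3.3]{RW10}, $\calZ$ contains the dimension drop algebra $Z_{2^\infty,3^\infty}$, and so there is an injective \stHom{}
\[
\rho\colon C_0((0,1))\otimes Q\to\calZ.
\]
\end{pgr}

In the next proof, error terms are pushed through a sequence of orthogonal corners.
This device is due to Fack \cite{Fac82}.

\begin{prp}
\label{prp:Reduction}
Let $A$ be a $\calZ$-stable \ca, and let $a\in A$ be positive.
Then there are a commutative \ca{} $C$, an element $c\in C$, and a \stHom{} $\varphi\colon C\otimes Q\to A$ such that $a-\varphi(c\otimes q_0)\in[A,A]$.
\end{prp}
\begin{proof}
We may write $A=\calZ\otimes D\otimes\calZ^{\otimes\infty}$ for a \ca{} $D$.
Let $G\subseteq\calZ$ be the hereditary sub-\ca{} generated by the image of $\rho$, and put
\[
H:=G\otimes D\otimes\calZ^{\otimes\infty}\subseteq A,\qquad
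H_n:=G\otimes D\otimes\calZ^{\otimes n}\otimes1\subseteq H.
\]
The $H_n$ increase and have dense union in $H$.
As a map into $G$, the homomorphism $\rho$ is nondegenerate, so it induces unital embeddings $Q\subseteq M(G)\subseteq M(H)$.
Note that $QH_nQ\subseteq H_n$.
The $(n+1)$st factor of $\calZ^{\otimes\infty}$ gives a unital \stHom{} $\iota_n\colon\calZ\to M(H)$ whose image commutes with $Q$ and with $H_n$.

\medskip

\emph{We move $a$ into $q_0Hq_0$.}
Choose a positive $f\in C_0((0,1))$ such that $h:=\rho(f\otimes q_0)$ satisfies $\tau(h)=1$.
Since $\calZ$ is simple and unital, there are finitely many $y_j\in\calZ$ with $\sum_jy_j^*h^2y_j=1$.
Viewing the first tensor factor $\calZ$ inside $M(A)$, put $z_j:=hy_ja^{1/2}\in A$ and $a_0:=\sum_jz_jz_j^*$.
Then $a_0\in q_0Hq_0$ and $a-a_0=\sum_j[z_j^*,z_j]$.

\medskip

\emph{We replace $a_0$ by an orthogonal sum of elements of $\bigcup_nH_n$.}
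Suppose that a self-adjoint $a_k\in q_kHq_k$ has been defined.
Choose $n_k$ and a self-adjoint $b_k\in q_kH_{n_k}q_k$ such that $r_k:=a_k-b_k$ has norm at most $2^{-k}$, and set
\[
a_{k+1}:=v_{k,1}r_kv_{k,1}^*+v_{k,2}r_kv_{k,2}^*\in q_{k+1}Hq_{k+1}.
\]
The norms of $a_k$, $b_k$ and $r_k$ are summable.
Write $r_k=s_kt_k=t_ks_k$ with $s_k,t_k\in C^*(r_k)$ of norm at most $2^{-k/2}$, and define
\[
X_i:=\sum_ks_kv_{k,i}^*\in H,\qquad Y_i:=\sum_kv_{k,i}t_k\in H\qquad(i=1,2).
\]
For $k\neq l$ we have $v_{k,i}^*v_{l,i}=0$ and $t_ks_l=0$.
Using \eqref{eq:Halving}, we obtain
\[
[X_1,Y_1]+[X_2,Y_2]=\sum_k(r_k-a_{k+1})=a_0-\sum_kb_k.
\]

\medskip

\emph{We construct $\varphi$.}
Let $B$ be the $c_0$-sum of the commutative \ca{s} $C^*(b_k)$, and let $b:=(b_k)_k\in B$.
The image of $\iota_{n_k}$ commutes with $b_k$ and $q_k$, and the corners $q_kHq_k$ are pairwise orthogonal.
So there is a \stHom{}
\[
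\psi\colon B\otimes\calZ\to A,\qquad\psi\big((d_k)_k\otimes z\big)=\sum_kd_k\iota_{n_k}(z).
\]
The first two steps show that $a-\psi(b\otimes1)\in[A,A]$.
Write $b=b'b''$ in $B$, so that $b\otimes[y,z]=[b'\otimes y,b''\otimes z]$ for $y,z\in\calZ$.
Since $1-h\in[\calZ,\calZ]$, we deduce that $a-\psi(b\otimes h)\in[A,A]$.
Now take $C:=B\otimes C_0((0,1))$, $c:=b\otimes f$, and $\varphi:=\psi\circ(\mathrm{id}_B\otimes\rho)$.
\end{proof}

\begin{thm}
\label{prp:ZStable}
Let $A$ be a $\calZ$-stable \ca, and let $L\subseteq A$ be a Lie ideal.
Then
\[
[A,L]=[A,[A,L]]=[A,I_L].
\]
\end{thm}
\begin{proof}
We first check that Theorem~\ref{prp:Related} applies.
By \eqref{eq:Cyclic}, we have $[M(A),A]\subseteq[A,A]$.
For $a,b\in A$ and $y,z\in M(A)$, it follows that
\[
a[y,z]b=a[y,zb]-az[y,b]\in A[A,A].
\]
Since $M(A)$ contains $\calZ$ unitally, its unit lies in the ideal generated by its commutators.
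Therefore $A=A^2=A[A,A]$, and Theorem~\ref{prp:Related} gives $[A,I_L]=[A,[A,L]]\subseteq[A,L]$.

For the reverse inclusion, fix $x\in L$ and define
\[
\omega\colon A\times A\to I_L/[A,I_L],\qquad\omega(c,a):=c[a,x]+[A,I_L].
\]
From $[ab,x]=a[b,x]+[a,x]b$ we see that $\omega$ is a cocycle and that
\begin{equation}
\label{eq:Exact}
[ab,x]+[A,I_L]=\omega(a,b)+\omega(b,a)\qquad(a,b\in A).
\end{equation}
In particular, $[[A,A],x]\subseteq[A,I_L]$.

Given a positive $a\in A$, choose $C$, $c$ and $\varphi$ as in Proposition~\ref{prp:Reduction}.
Write $c=c_1c_2$, and put $d_i:=\varphi(c_i\otimes q_0)$.
Proposition~\ref{prp:Swindle}, applied to the pullback of $\omega$ along $\varphi$, gives $\omega(d_1,d_2)=\omega(d_2,d_1)=0$.
So $[d_1d_2,x]\in[A,I_L]$ by \eqref{eq:Exact}.
Since $a-d_1d_2\in[A,A]$, we get $[a,x]\in[A,I_L]$.
The positive elements span $A$, so the proof is complete.
\end{proof}

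\begin{cor}
Let $A$ be a unital \ca{} that is $\calZ$-stable or has no tracial states.
A linear subspace $L\subseteq A$ is a Lie ideal if and only if $[A,I]\subseteq L\subseteq T(I)$ for some two-sided ideal $I$, and $I$ is then determined by $L$.
\end{cor}
\begin{proof}
As $A$ has no characters, Corollary~\ref{prp:NoChar} gives necessity and uniqueness.
Conversely, $T(I)$ is a Lie ideal related to $I$, so $I_{T(I)}=I$.
By Theorem~\ref{prp:Traceless} or Theorem~\ref{prp:ZStable}, we get $[A,T(I)]=[A,I]$.
Hence each subspace between $[A,I]$ and $T(I)$ is a Lie ideal.
\end{proof}

\begin{qst}
Does Theorem~\ref{prp:ZStable} extend to all pure \ca{s}?
\end{qst}

\section{Closed Lie ideals in arbitrary C*-algebras}
\label{sec:Closed}

In this section, we show that for closed Lie ideals the closures in \cite[Theorem~5.27]{BKS08} can be dropped; see Theorem~\ref{prp:Closed}.
That this does not follow directly from \cite{BKS08} is pointed out in the introduction of \cite{Thi26}.

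\medskip

We represent the inner derivation $[a,\cdot\,]$ by the tensor $a\otimes1-1\otimes a$, as is done by Shulman and Shulman in \cite{SS11}.
For a compact set $X\subseteq\RR$, let $V(X):=C(X)\widehat\otimes C(X)$ be the projective tensor product.
Since $C(X)$ has the approximation property, the natural map $V(X)\to C(X\times X)$ is injective, and we treat elements of $V(X)$ as functions.

\begin{lma}
\label{prp:Division}
Let $X\subseteq\RR$ be compact.
There are $f_1,\ldots,f_n\in C(X)$ and $h\in V(X)$ such that
\[
s-t=h(s,t)\sum_{j=1}^n\big(f_j(s)-f_j(t)\big)^2\qquad(s,t\in X).
\]
\end{lma}
\begin{proof}
By Assouad's theorem \cite{Ass83}, the space $X$ with the metric $|s-t|^{1/3}$ has a bi-Lipschitz embedding into some Euclidean space.
After rescaling, we obtain a continuous map $f=(f_1,\ldots,f_n)\colon X\to\RR^n$ with
\[
|s-t|\leq|f(s)-f(t)|^3\qquad(s,t\in X).
\]

Let $\phi\in C_c^\infty(\RR^m)$, and let $g\colon X\to\RR^m$ be continuous.
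Fourier inversion gives
\[
\phi\big(g(s)-g(t)\big)=\int_{\RR^m}\widehat\phi(\xi)\,e^{2\pi i\xi\cdot g(s)}\,e^{-2\pi i\xi\cdot g(t)}\,d\xi,
\]
which is a Bochner integral in $V(X)$.
So this function belongs to $V(X)$, with norm at most $\|\widehat\phi\|_1$ regardless of $g$.

Choose $\psi\in C_c^\infty(\RR^n\setminus\{0\})$, supported in the unit ball, with $\sum_{k\in\mathbb Z}\psi(2^ku)=1$ for $u\neq0$.
Put $\phi(u):=\psi(u)/|u|^2$.
Choose $\eta\in C_c^\infty(\RR)$ with $\eta(r)=r$ for $|r|\leq1$.
For $k\in\mathbb Z$, set
\[
h_k(s,t):=2^{-k}\,\eta\big(8^k(s-t)\big)\,\phi\big(2^k(f(s)-f(t))\big).
\]
Then $\|h_k\|_{V(X)}\leq2^{-k}\|\widehat\eta\|_1\|\widehat\phi\|_1$.
Since $f$ is bounded, $h_k=0$ for all sufficiently negative $k$.
Hence $h:=\sum_kh_k$ converges in $V(X)$.
Wherever the last factor of $h_k$ is nonzero, we have $|f(s)-f(t)|\leq2^{-k}$ and thus $8^k|s-t|\leq1$.
It follows that
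\[
h_k(s,t)\,|f(s)-f(t)|^2=(s-t)\,\psi\big(2^k(f(s)-f(t))\big).
\]
Summing over $k$ proves the claim.
\end{proof}

\begin{prp}
\label{prp:ClosedIdeal}
Let $J$ be a closed two-sided ideal in a \ca{} $A$.
Then
\[
[A,T(J)]=[A,J]=[A,[A,J]].
\]
In particular, $[A,A]=[A,[A,A]]$.
\end{prp}
\begin{proof}
Only the inclusions `$\subseteq$' need proof.
Let $a\in A$ be self-adjoint, with spectrum $X$ in $\widetilde A$.
The formula $(f\otimes g)\cdot x:=f(a)xg(a)$ makes $A$ a Banach module over the commutative Banach algebra $V(X)$, and $J$ is a submodule because it is closed.
Take $f_j$ and $h$ from Lemma~\ref{prp:Division}, and let $b_j\in A$ differ from $f_j(a)$ by a scalar.
For $x\in A$ we obtain
\[
[a,x]=\sum_{j=1}^n\big[b_j,h\cdot[b_j,x]\big]=\sum_{j=1}^n\big[b_j,[b_j,h\cdot x]\big].
\]
If $x\in T(J)$, then the first sum lies in $[A,J]$.
If $x\in J$, then the second sum lies in $[A,[A,J]]$.
\end{proof}

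\begin{thm}
\label{prp:Closed}
Let $L$ be a closed Lie ideal in a \ca{} $A$.
Then
\[
[A,L]=[A,[A,L]]=[A,I_L]=\big[A,\overline{I_L}\big].
\]
\end{thm}
\begin{proof}
Put $J:=\overline{I_L}$.
By \cite[Theorem~5.27]{BKS08}, there is a two-sided ideal $J'$ with $\overline{[A,J']}=\overline{[A,L]}$.
Then $J\subseteq\overline{J'}$, and hence $[A,J]\subseteq\overline{[A,L]}\subseteq L$.
Since $L\subseteq T(J)$, Proposition~\ref{prp:ClosedIdeal} gives
\[
[A,L]\subseteq[A,J]=[A,[A,J]]\subseteq[A,L].
\]
Thus $[A,L]=[A,J]$, and so $[A,[A,L]]=[A,[A,J]]=[A,J]$.
Finally, $[A,I_L]$ lies between $[A,[A,L]]$ and $[A,J]$.
\end{proof}

\section{Lie ideals that are not embraced by two-sided ideals}
\label{sec:Counter}

In this section, we answer Problems~\ref{pbm:Embraced} and~\ref{pbm:Equivalent} in the negative; see Theorem~\ref{prp:Counterexample}.
The construction exploits that, for infinite $X$, the function $h$ in Lemma~\ref{prp:Division} cannot be taken in the algebraic tensor product $C(X)\odot C(X)$.
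This is detected by a derivation, whose construction is standard commutative algebra.

\medskip

Let $X:=\{0\}\cup\{1/k:k\geq1\}$, and let $\iota\in C(X)$ be the inclusion $X\to\CC$.

\begin{lma}
\label{prp:Field}
There are a field $\FF\supseteq\CC$, a unital $\CC$-algebra homomorphism $\chi\colon C(X)\to\FF$, and a $\CC$-linear derivation $\partial\colon\FF\to\FF$ with $\partial(\chi(\iota))=1$.
\end{lma}
\begin{proof}
Since $X$ is infinite, the multiplicative set $\{p(\iota):0\neq p\in\CC[z]\}$ does not contain~$0$.
Choose a prime ideal $P\subseteq C(X)$ disjoint from it.
Let $\FF$ be the field of fractions of $C(X)/P$, and let $\chi$ be the canonical map.
Then $\chi(\iota)$ is transcendental over $\CC$, so it belongs to a transcendence basis of $\FF$.
Partial differentiation with respect to $\chi(\iota)$ is a derivation of the subfield generated by this basis.
It extends to $\FF$, because algebraic extensions in characteristic zero are separable.
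\end{proof}

\begin{pgr}
\label{pgr:Example}
For $n\geq1$, let $A_n$ consist of all $F\in C(X^3,M_2(M_n(\CC)))$ for which there is $g\in C(X,M_n(\CC))$ with
\[
F(s,t,0)=\begin{pmatrix}g(s)&0\\0&g(t)\end{pmatrix}\qquad(s,t\in X).
\]
This is a unital, separable, subhomogeneous \ca, and $A_n\cong M_n(A_1)$.
Setting $\pi(F):=g$ defines a surjective \stHom{} onto $C(X,M_n(\CC))$ with kernel $C_0(X^2\times(X\setminus\{0\}),M_{2n}(\CC))$.
Extensions of AF-algebras are AF by \cite{Bro82}, so $A_n$ is an AF-algebra.

Let $R\subseteq C(X^2,M_n(\CC))$ be the linear span of the functions $(s,t)\mapsto g(s)h(t)$ with $g,h\in C(X,M_n(\CC))$.
The algebraic tensor product $C(X)\odot C(X)$ embeds into $C(X^2)$, so $R\cong M_n(C(X)\odot C(X))$.
Applying $\chi$ and $\partial$ entrywise, we thus get well-defined $\CC$-linear maps $\mu_0,\nu_0\colon R\to M_n(\FF)$ with
\[
\mu_0\big(g(s)h(t)\big)=\chi(g)\chi(h),\qquad
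\nu_0\big(g(s)h(t)\big)=\partial(\chi(g))\chi(h).
\]

Let $J\subseteq\ker(\pi)$ be the space of functions of the form
\[
y(s,t,r)=rG(s,t,r),
\]
where $G\in C(X^3,M_2(M_n(\CC)))$ and the upper right block $G_{12}(\cdot,\cdot,0)$ belongs to~$R$.
The function $G$ is determined by $y$, since $0$ is not isolated in $X$.
So we can define
\[
\mu(y):=\mu_0\big(G_{12}(\cdot,\cdot,0)\big),\qquad
\nu(y):=\nu_0\big(G_{12}(\cdot,\cdot,0)\big).
\]
\end{pgr}

\begin{lma}
\label{prp:Symbol}
In the setting of \ref{pgr:Example}, the spaces $J$ and $N:=\ker(\mu)$ are two-sided ideals of $A_n$.
The element $x\in J$ given by
\[
x(s,t,r):=\begin{pmatrix}0&r1_n\\0&0\end{pmatrix}
\]
satisfies $[A_n,x]\subseteq N$ and $[A_n,x]\nsubseteq[A_n,N]$.
\end{lma}
\begin{proof}
Let $F\in A_n$, and put $g:=\pi(F)$ and $\widehat F:=\chi(g)\in M_n(\FF)$.
For $y=rG\in J$, we have
\[
(FG)_{12}(s,t,0)=g(s)G_{12}(s,t,0),\qquad
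(GF)_{12}(s,t,0)=G_{12}(s,t,0)g(t).
\]
Hence $Fy$ and $yF$ belong to $J$, and
\begin{align*}
\mu(Fy)&=\widehat F\mu(y),&\nu(Fy)&=\partial(\widehat F)\mu(y)+\widehat F\nu(y),\\
\mu(yF)&=\mu(y)\widehat F,&\nu(yF)&=\nu(y)\widehat F.
\end{align*}
This shows that $J$ and $N$ are two-sided ideals.
With $\Tr\colon M_n(\FF)\to\FF$ the usual trace, it also gives
\begin{equation}
\label{eq:Symbol}
\mu([F,y])=[\widehat F,\mu(y)],\qquad
\Tr\nu([F,y])=\Tr\big(\partial(\widehat F)\mu(y)\big).
\end{equation}

Since $\mu(x)=1_n$, the first formula yields $[A_n,x]\subseteq N$.
By the second formula, $\Tr\circ\nu$ vanishes on $[A_n,N]$.
Define $a\in A_n$ by $a(s,t,r):=\diag(s1_n,t1_n)$.
Then $\partial(\widehat a)=1_n$, so $\Tr\nu([a,x])=n\neq0$.
Thus $[a,x]\notin[A_n,N]$.
\end{proof}

The next result is Theorem~\ref{thm:Counter}, with $D=A_1$.

\begin{thm}
\label{prp:Counterexample}
Let $n\geq2$.
Then $L:=\CC x+N$ is a Lie ideal in $A_n\cong M_n(A_1)$ that is neither embraced by nor commutator equivalent to any two-sided ideal.
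\end{thm}
\begin{proof}
By Lemma~\ref{prp:Symbol}, we have $[A_n,L]\subseteq N\subseteq L$, so $L$ is a Lie ideal.
Moreover, $[A_n,[A_n,L]]$ is contained in $[A_n,N]$, while $[A_n,L]$ is not.
Hence $[A_n,L]\neq[A_n,[A_n,L]]$.
Since $n\geq2$, the unital algebra $A_n$ has no characters, and the claim follows from Theorem~\ref{prp:Related}(3).
\end{proof}

\begin{rmk}
The ideal $J$ settles two further questions from \cite{Thi26}.
For $n=1$, the first formula in \eqref{eq:Symbol} gives $[A_1,J]\subseteq N$.
Lemma~\ref{prp:Symbol} then shows that $[A_1,J]\neq[A_1,[A_1,J]]$, which is an example of the kind sought in \cite[Question~3.7]{Thi26}.
By Proposition~\ref{prp:ClosedIdeal}, there is no closed example.

Next, $x\in J$ satisfies $x^2=0$ and $\Tr\mu(x)=n$, whereas $\Tr\circ\mu$ vanishes on $[A_n,J]$.
So a nilpotent element of $J$ need not lie in $[A_n,J]$, which answers \cite[Question~3.11]{Thi26} in the negative.
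\end{rmk}

\end{document}
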